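\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\tw}{\mathsf{tw}}
\newcommand{\had}{\mathsf{had}}
\newcommand{\SUB}{\mathsf{SUB}}
\newcommand{\LIST}{\mathsf{LIST}}
\newcommand{\ac}{\mathsf{C}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Treewidth versus circuit size]{Treewidth versus circuit size:\\ The exact gap for subgraph isomorphism on average, and a tight worst-case bound for hypercubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a fixed graph~$G$, coloured subgraph isomorphism has constant-depth circuits of size $O(n^{\tw(G)+1})$.
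Li, Razborov, and Rossman conjectured that this exponent is optimal up to a constant factor.
They proved a lower bound of $n^{\kappa(G)-o(1)}$, where $\kappa(G)$ governs the complexity on random inputs, and showed that $\kappa=\Omega(\tw/\log\tw)$.
Rosenthal showed that hypercubes satisfy $\kappa=\Theta(\tw/\sqrt{\log\tw})$.
We close this gap by proving that $\kappa=\Omega(\tw/\sqrt{\log\had})$, where $\had\leq\tw+1$ is the Hadwiger number.
We also show that $\kappa$ does not govern the worst case: for hypercubes the worst-case exponent is at least $(\tw+1)/18$, as the conjecture predicts.
\end{abstract}

\maketitle

\section{Introduction}

A basic computational problem attached to a graph~$G$ is to decide whether a large input graph contains a copy of~$G$.
We study its coloured version $\SUB(G)$.
The input has one bit for each edge $uv$ of~$G$ and each pair $(a,b)\in[n]^2$, which says whether the values $a$ at~$u$ and $b$ at~$v$ are compatible.
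The question is whether the vertices of~$G$ can be given values in~$[n]$ that are compatible along every edge.
Let $\ac(G)$ be the infimum of all~$c$ such that $\SUB(G)$ has constant-depth circuits\footnote{See Section~\ref{sec:prelims} for our conventions on circuits.} of size $O(n^c)$.

Dynamic programming over a tree-decomposition gives $\ac(G)\leq\tw(G)+1$, where $\tw(G)$ is the treewidth of~$G$; see~\cite{AYZ,Amano}.
Marx~\cite{Marx} conjectured that no algorithm improves this exponent by more than a constant factor.
He proved this up to a factor of $\log\tw(G)$, assuming the Exponential Time Hypothesis.
For constant-depth circuits one can hope to do without any hypothesis.

\begin{conjecture}[Li, Razborov, Rossman~\cite{LRR}]\label{conj:lrr}
$\ac(G)=\Omega(\tw(G))$.
\end{conjecture}

Building on Rossman's lower bound for cliques~\cite{Rossman}, Li et al.\ introduced a graph parameter\footnote{Defined in Section~\ref{sec:prelims}.} $\kappa(G)$.
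It measures how hard $\SUB(G)$ is on random inputs with independent bits, for the hardest choice of densities at the threshold for containing a copy of~$G$.

\begin{theorem}[Li, Razborov, Rossman~\cite{LRR}]\label{thm:lrr}
Every graph~$G$ satisfies $\ac(G)\geq\kappa(G)$. Moreover, $\kappa(G)=\Omega(\tw(G)/\log\tw(G))$.
\end{theorem}

To our knowledge, this is the best lower bound on~$\ac(G)$ known for all graphs.
Rosenthal~\cite{Rosenthal} showed that $\kappa(G)$ is the correct exponent on those random inputs, up to an additive constant.
He also showed that $\kappa$ can be asymptotically smaller than treewidth.
Let $Q_d$ denote the $d$-dimensional hypercube, whose treewidth is $\Theta(2^d/\sqrt d)$ by a result of Chandran and Kavitha~\cite{CK}.

\begin{theorem}[Rosenthal~\cite{Rosenthal}]\label{thm:rosenthal}
$\kappa(Q_d)=\Theta(2^d/d)$.
\end{theorem}

These results leave two questions open.
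First, how large can the ratio $\tw(G)/\kappa(G)$ be?
For treewidth~$k$, they place its maximum between $\sqrt{\log k}$ and $\log k$.
Second, is $\kappa(G)$ the correct exponent in the worst case as well, up to a constant factor?
If so, hypercubes would refute Conjecture~\ref{conj:lrr}.
In this work, we answer both questions.

Our main result bounds the ratio in terms of the \emph{Hadwiger number} $\had(G)$, the largest~$h$ such that $K_h$ is a minor of~$G$.

\begin{theorem}\label{thm:main}
There is a constant $c>0$ such that every graph~$G$ with $\tw(G)\geq2$ satisfies
\[
\ac(G)\geq\kappa(G)\geq\frac{c\cdot\tw(G)}{\sqrt{\log\had(G)}}.
\]
\end{theorem}

Since $\had(G)\leq\tw(G)+1$, Theorems~\ref{thm:rosenthal} and~\ref{thm:main} together settle the first question.

\begin{corollary}\label{cor:gap}
The largest value of $\tw(G)/\kappa(G)$ over all graphs with $2\leq\tw(G)\leq k$ is $\Theta(\sqrt{\log k})$.
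In particular, $\ac(G)=\Omega(\tw(G)/\sqrt{\log\tw(G)})$.
\end{corollary}

Thus no better general bound on~$\ac(G)$ can come from~$\kappa(G)$.
For some graphs, however, we can go further by using inputs with algebraic structure.
We say that a matrix with rows and columns indexed by~$V(G)$ has \emph{pattern}~$G$ if its $(u,v)$-entry is nonzero exactly when $uv\in E(G)$.

\begin{theorem}\label{thm:orthogonal}
Let $G$ be a bipartite graph in which any two vertices have at most~$s$ common neighbours.
If there is a symmetric orthogonal rational matrix with pattern~$G$, then
\[
\ac(G)\geq\frac{\tw(G)+1}{6(s+1)}.
\]
\end{theorem}

This verifies Conjecture~\ref{conj:lrr} for hypercubes and answers the second question in the negative.

\begin{corollary}\label{cor:cube}
For every positive integer~$d$, we have $\ac(Q_d)\geq(\tw(Q_d)+1)/18$.
Consequently, $\ac(Q_d)/\kappa(Q_d)=\Theta(\sqrt d)$.
\end{corollary}

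We do not prove Conjecture~\ref{conj:lrr} in general.
For arbitrary graphs, the factor $\sqrt{\log\had(G)}$ remains.

\subsection{Overview of the proofs}

Our starting point is an idea of Dallard, Gollin, and Munaro~\cite{DGM}.
They consider a highly connected vertex set together with many balanced bipartitions of it, and represent each vertex by the unit vector that lists its sides.
The separation theorem of Arora, Rao, and Vazirani~\cite{ARV} then produces two large sets that are far apart.
Menger's Theorem joins these sets by disjoint paths, each of which has to cross many of the bipartitions.
In~\cite{DGM}, this is applied to one carefully built family of separators in order to obtain a dense minor.

We apply the same argument to \emph{every} probability distribution on balanced cuts.
The minimax theorem then yields a single random linkage that is expected to cross each balanced cut many times (Lemma~\ref{lem:weights}).
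The probabilities with which this linkage uses the edges are the exponents that define a hard random input.
To get $\had(G)$ in place of $\tw(G)$ under the logarithm, we prove a version of the separation theorem for graphs excluding a minor (Theorem~\ref{thm:separation}).
Its proof is given in Section~\ref{sec:separation}.

For Theorem~\ref{thm:orthogonal}, we first extend the lower bound of Li et al.\ to the problem of choosing one element from each of several lists so that the choices form a member of a fixed set (Theorem~\ref{thm:method}).
We take this set to consist of integer vectors fixed by the orthogonal matrix~$A$.
The difficulty of the problem is then measured by the ranks of the blocks of~$A$ across balanced cuts.
A linkage crossing a cut forces such a rank to be large (Lemma~\ref{lem:rank}).

The equation $Ax=x$ involves whole neighbourhoods, so it is not directly a constraint of $\SUB(G)$.
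But $\mathrm{Id}-A$ is positive semidefinite, so the equation is equivalent to $x^{\mathsf T}(\mathrm{Id}-A)x=0$, and each term of this sum involves only one vertex or one edge.
This use of convexity goes back to Behrend~\cite{Behrend}, and Abboud, Lewi, and Williams~\cite{ALW} used it to reduce $k$-SUM to clique detection.

\section{Preliminaries}\label{sec:prelims}

Our graphs are finite and simple, and have at least one edge and no isolated vertices.
We write $\log$ for the binary logarithm.
For $W\subseteq V(G)$, let $\delta(W)$ be the set of edges with exactly one end in~$W$, and let $\delta(v)=\delta(\{v\})$.
For $J\subseteq E(G)$, let $V(J)$ be the set of ends of edges in~$J$.
A real function on a finite set is extended to subsets by summation.
The submatrix of~$A$ with rows~$U$ and columns~$W$ is $A[U,W]$.

\subsection{Linkages and treewidth}

A \emph{linkage} is a set of pairwise vertex-disjoint paths.
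A set $X\subseteq V(G)$ is \emph{well-linked} if any two subsets $U,U'\subseteq X$ of equal size are joined by a linkage of $|U|$ paths from~$U$ to~$U'$.
The following is all we need to know about treewidth.

\begin{theorem}[Reed~\cite{Reed}; see also~\cite{HW}]\label{thm:welllinked}
Every graph~$G$ has a well-linked set of size $\tw(G)+1$.
\end{theorem}

Given such a set~$X$, we call $W\subseteq V(G)$ \emph{balanced} if $|X|/3\leq|W\cap X|\leq2|X|/3$.

\subsection{Union sequences and the parameter \texorpdfstring{$\kappa$}{kappa}}

A \emph{union sequence} for a nonempty finite set~$I$ is a sequence of subsets of~$I$ that ends with~$I$, and in which each member is a singleton or the union of two earlier members.
For $\Delta\colon2^I\to\R$, let
\[
\kappa(\Delta)=\min_{J_1,\dots,J_r}\ \max_{j}\ \Delta(J_j),
\]
where the minimum is over all union sequences for~$I$.

A \emph{threshold pair} for~$G$ consists of functions $\alpha\colon V(G)\to[0,1]$ and $\beta\colon E(G)\to[0,2]$ such that
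\[
\Delta_{\alpha,\beta}(J)=\alpha(V(J))-\beta(J)
\]
is nonnegative for all $J\subseteq E(G)$ and is zero for $J=E(G)$.
The parameter $\kappa(G)$ is the maximum of $\kappa(\Delta_{\alpha,\beta})$ over all threshold pairs.

\subsection{Circuits and Fourier expansions}

A circuit consists of AND and OR gates of unbounded fan-in, applied to constants, variables, and negated variables.
Its \emph{size} is its number of wires.
As $\SUB(G)$ depends on all of its input bits, we have $\ac(G)\geq2$.

\begin{theorem}[Linial, Mansour, Nisan~\cite{LMN}]\label{thm:lmn}
If a Boolean function~$F$ has a circuit of depth~$D$ and size~$M$, then for every~$r$ there is a real polynomial~$P$ of degree at most~$r$ such that, under the uniform distribution,
\[
\E(F-P)^2\leq2M\cdot2^{-r^{1/D}/20}.
\]
\end{theorem}

Let $y$ be a vector of independent bits with $\Pr[y_b=1]=p_b\in(0,1)$.
We write $\hat f(S)$ for the Fourier coefficients of a real function~$f$ with respect to this distribution; see~\cite[Chapter~8]{OD}.
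Let $\partial_bf=f|_{y_b=1}-f|_{y_b=0}$, and for a set~$B$ of coordinates let $\partial_B$ be the composition of the operators~$\partial_b$ with $b\in B$.
Parseval's identity gives
\begin{equation}\label{eq:parseval}
\E(\partial_Bf)^2=\prod_{b\in B}\frac1{p_b(1-p_b)}\ \sum_{S\supseteq B}\hat f(S)^2.
\end{equation}

\subsection{Random partitions and matrix scaling}

Given positive lengths on the edges of a connected graph, we write $\dist$ for the shortest-path metric.
The next theorem is the special case of the padded decompositions of Conroy and Filtser in which the padding radius is a fixed fraction of the diameter.

\begin{theorem}[Conroy, Filtser~\cite{CF}]\label{thm:padded}
There are constants $\gamma\in(0,1)$ and $b>0$ with the following property.
Let $h\geq3$, let $G$ be a connected $K_h$-minor-free graph with positive edge lengths, and let $R>0$.
Then there is a random partition of~$V(G)$ such that
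\begin{enumerate}
\item any two vertices in the same part are at distance at most~$R$ in~$G$, and
\item for each vertex~$x$, with probability at least~$h^{-b}$, the part containing~$x$ contains all vertices at distance at most~$\gamma R$ from~$x$.
\end{enumerate}
\end{theorem}

We also use the following classical fact.

\begin{theorem}[Sinkhorn, Knopp~\cite{SK}]\label{thm:sinkhorn}
Let $N$ be a nonnegative square matrix with positive diagonal entries, and let $\varepsilon>0$.
Then the rows and columns of~$N$ can be multiplied by positive reals so that all row and column sums lie in $[1-\varepsilon,1+\varepsilon]$.
\end{theorem}

\section{The main method}\label{sec:method}

A \emph{list system} consists of a nonempty finite set~$I$, functions $\rho\colon2^I\to\R$ and $\beta\colon I\to\R_{\geq0}$, and a constant $L\geq1$.
In addition, for each positive integer~$m$ it has sets $\Omega_i$ ($i\in I$) of size at most~$Lm^L$ and a set $\Sigma\subseteq\prod_{i\in I}\Omega_i$.
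We require that
\begin{enumerate}
\item[(L1)] $\Delta(J)=\rho(J)-\beta(J)$ is nonnegative for all $J\subseteq I$, and $\Delta(I)=0$;
\item[(L2)] $|\Sigma|\geq m^{\rho(I)}/L$;
\item[(L3)] for all $J\subseteq I$ and $\sigma\in\Sigma$, at most $Lm^{\rho(I)-\rho(J)}$ members of~$\Sigma$ agree with~$\sigma$ on~$J$.
\end{enumerate}
The Boolean function $\LIST_m$ has an input bit $y_{i,a}$ for each $i\in I$ and $a\in\Omega_i$.
It takes the value~$1$ if some $\sigma\in\Sigma$ satisfies $y_{i,\sigma_i}=1$ for all $i\in I$.

The inequality $\ac(G)\geq\kappa(G)$ is a special case of the next theorem.
There, $I=E(G)$, each vertex~$v$ has $\lceil m^{\alpha(v)}\rceil$ possible values, and $\Sigma$ lists the pairs of values seen on the edges under all assignments.
The plan of the proof, to plant a solution in a random input and follow it through the gates, is that of~\cite{Rossman,LRR}.
We carry it out with Fourier expansions, which need no product structure in~$\Sigma$.

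\begin{theorem}\label{thm:method}
Fix a list system, a positive integer~$D$, and $\varepsilon>0$.
For all sufficiently large~$m$, every circuit of depth~$D$ computing $\LIST_m$ has size greater than $m^{\kappa(\Delta)-\varepsilon}$.
\end{theorem}

\begin{proof}
Suppose that such a circuit has size $M\leq m^{\kappa(\Delta)-\varepsilon}$.
Implicit constants may depend on the list system and on~$D$.
Replace every gate by a binary tree of gates of the same type.
The resulting circuit has $O(M)$ nodes, and the function at each node still has a circuit of depth at most~$D$ and size~$O(M)$.

Let $\Lambda=2^{|I|+1}L$.
For $i\in I$, let $p_i$ be the power of~$1/2$ with
\[
m^{-\beta(i)}/(2\Lambda)<p_i\leq m^{-\beta(i)}/\Lambda.
\]
Choose the input~$y$ with independent bits, where $\Pr[y_{i,a}=1]=p_i$.
Independently, choose $\sigma\in\Sigma$ uniformly, and call the bits $y_{i,\sigma_i}$ \emph{planted}.
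Given a function~$f$ of the input, replace the planted bits by variables $z_i$ ($i\in I$) and keep the other bits of~$y$.
The result is a multilinear polynomial in~$z$ with integer coefficients.
Let $c_J(f)$ be the coefficient of $\prod_{i\in J}z_i$.

We first consider the output.
Call $\tau\in\Sigma\setminus\{\sigma\}$ a \emph{rival} if $y_{i,\tau_i}=1$ for all~$i$ with $\tau_i\neq\sigma_i$.
Group the candidates~$\tau$ by the set~$J$ on which they agree with~$\sigma$.
By (L3) and (L1), the expected number of rivals is at most
\[
\sum_{J\subsetneq I}Lm^{\rho(I)-\rho(J)}\prod_{i\notin J}p_i\leq\sum_{J\subsetneq I}\frac L\Lambda\,m^{-\Delta(J)}\leq\frac12.
\]
If there is no rival, then $\LIST_m$ becomes the product of all~$z_i$.
Hence
\begin{equation}\label{eq:output}
\Pr[c_I(\LIST_m)\neq0]\geq1/2.
\end{equation}

Next, let $f$ be the function at any node.
We claim that
\begin{equation}\label{eq:moment}
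\sum_S|S|^{|I|}\hat f(S)^2\leq(\log m)^{O(1)}.
\end{equation}
To see this, generate each bit $y_{i,a}$ as the AND of its own block of $\log(1/p_i)$ uniform bits.
This turns~$f$ into a function~$F$ with a circuit of depth $D+1$ and size~$m^{O(1)}$.
Apply Theorem~\ref{thm:lmn} with $r=\lceil\log m\rceil^{2(D+1)}$ to obtain~$P$.
Since the blocks are independent, $\E[P\mid y]$ is a polynomial in~$y$ of degree at most~$r$.
Therefore
\[
\sum_{|S|>r}\hat f(S)^2\leq\E\bigl(f-\E[P\mid y]\bigr)^2\leq\E(F-P)^2\leq m^{O(1)}2^{-(\log m)^2/20}.
\]
As there are only $m^{O(1)}$ input bits, the sets with $|S|>r$ contribute $o(1)$ to~\eqref{eq:moment}.
The other sets contribute at most~$r^{|I|}$, which proves the claim.

Now fix a nonempty set $J\subseteq I$, and let $B=\{(i,\sigma_i):i\in J\}$.
The coefficient $c_J(f)$ does not depend on the planted bits of~$y$.
With probability at least~$1/2$ these bits are all zero, and in that case $c_J(f)=\partial_Bf(y)$.
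Since $\partial_Bf$ takes integer values,
\[
\Pr[c_J(f)\neq0]\leq2\,\E_\sigma\E_y(\partial_Bf)^2.
\]
By (L2) and (L3), the restriction of~$\sigma$ to~$J$ takes any given value with probability at most $L^2m^{-\rho(J)}$.
So every set~$S$ of input bits satisfies $\Pr[B\subseteq S]\leq|S|^{|J|}L^2m^{-\rho(J)}$.
Together with~\eqref{eq:parseval} and~\eqref{eq:moment}, this yields
\[
\Pr[c_J(f)\neq0]\leq O\bigl(m^{\beta(J)-\rho(J)}\bigr)\sum_S|S|^{|J|}\hat f(S)^2\leq m^{-\Delta(J)}(\log m)^{O(1)}.
\]

Call a nonempty set~$J$ \emph{light} if $\Delta(J)<\kappa(\Delta)$.
By a union bound over all nodes and all sets that are not light, with probability $1-o(1)$ every nonempty~$J$ that has a nonzero coefficient at some node is light.
By~\eqref{eq:output}, there is an outcome in which this holds and also $c_I(\LIST_m)\neq0$.

Fix such an outcome.
At an input node, every nonconstant monomial is a single variable.
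A gate with inputs $f$ and~$g$ computes $fg$ or $f+g-fg$.
So the index set of each of its monomials is that of a monomial of~$f$ or of~$g$, or the union of one of each.
Listing the nonempty index sets node by node in a topological order, we obtain a union sequence for~$I$ whose members are all light.
This contradicts the definition of~$\kappa(\Delta)$.
\end{proof}

\section{From linkages to weights and ranks}\label{sec:linkages}

To apply the method, we need a function~$\Delta$ that is large on all balanced sets.
In this section, we give two ways of obtaining one from a well-linked set.

The first relies on the following separation theorem.
With $\log|X|$ in place of~$\log h$, it is a form of the theorem of Arora, Rao, and Vazirani~\cite{ARV}, which would already suffice for Corollary~\ref{cor:gap}.
Lee and Sidiropoulos~\cite{LS} obtained a dependence of the same kind on the genus for the approximation of sparse cuts.

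\begin{theorem}\label{thm:separation}
There is a constant $\eta>0$ with the following property.
Let $h\geq3$, let $G$ be a connected $K_h$-minor-free graph with positive edge lengths, and let $X\subseteq V(G)$ be nonempty.
Let $(v_x)_{x\in V(G)}$ be unit vectors in a Euclidean space such that $\|v_x-v_y\|^2\leq\dist(x,y)$ for all $x,y\in V(G)$, and
\[
\sum_{(x,y)\in X^2}\|v_x-v_y\|^2\geq|X|^2.
\]
Then there are sets $U,U'\subseteq X$, each of size $\lceil|X|/50\rceil$, with $\dist(U,U')\geq\eta/\sqrt{\log h}$.
\end{theorem}

Its proof is deferred to Section~\ref{sec:separation}.
The next lemma is where we use the idea of Dallard et al.~\cite{DGM}.

\begin{lemma}\label{lem:weights}
Let $h\geq3$, and let $X$ be a well-linked set of size at least~$2$ in a $K_h$-minor-free graph~$G$.
Then there is a function $w\colon E(G)\to[0,1]$ such that $w(\delta(v))\leq2$ for every vertex~$v$, and every balanced set~$W$ satisfies
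\[
w(\delta(W))\geq\frac{\eta|X|}{200\sqrt{\log h}}.
\]
\end{lemma}

\begin{proof}
The set~$X$ lies in a single component, so we may assume that $G$ is connected.
Write $\mu$ for the claimed lower bound.
Consider the zero-sum game in which one player chooses a linkage~$\mathcal P$, the other chooses a balanced set~$W$, and the first player receives $|E(\mathcal P)\cap\delta(W)|$.

Let $(\lambda_W)$ be any probability distribution on the balanced sets.
For $x\in V(G)$, let $v_x$ be the unit vector whose coordinate~$W$ is $\sqrt{\lambda_W}$ if $x\in W$, and $-\sqrt{\lambda_W}$ otherwise.
Then
\[
\|v_x-v_y\|^2=4\Pr[\text{$W$ contains exactly one of $x$ and $y$}],
\]
so these squared distances satisfy the triangle inequality.
Since every~$W$ is balanced,
\[
\sum_{(x,y)\in X^2}\|v_x-v_y\|^2=8\,\E\bigl[|X\cap W|\cdot|X\setminus W|\bigr]\geq\tfrac{16}9|X|^2.
\]
For $\varepsilon>0$, give each edge~$xy$ the length $\|v_x-v_y\|^2+\varepsilon$.
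The hypotheses of Theorem~\ref{thm:separation} then hold, and we obtain sets $U$ and~$U'$.
As $X$ is well-linked, there is a linkage~$\mathcal P$ of at least $|X|/50$ paths from~$U$ to~$U'$.
Each of these paths has length at least $\eta/\sqrt{\log h}$.
Adding up their lengths gives
\[
4\,\E|E(\mathcal P)\cap\delta(W)|+\varepsilon|E(G)|\geq\frac{\eta|X|}{50\sqrt{\log h}}=4\mu.
\]
There are finitely many linkages and $\varepsilon$ is arbitrary, so some linkage has expected payoff at least~$\mu$ against~$(\lambda_W)$.

By the minimax theorem, there is a random linkage~$\mathcal P$ with $\E|E(\mathcal P)\cap\delta(W)|\geq\mu$ for every balanced~$W$.
Let $w(e)=\Pr[e\in E(\mathcal P)]$.
A linkage has at most two edges at each vertex, so $w$ is as required.
\end{proof}

The second way measures a cut by a rank.
The scaling argument is the one used for design matrices by Barak et al.~\cite{BDWY} and by Dvir, Saraf, and Wigderson~\cite{DSW}.

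\begin{lemma}\label{lem:rank}
Let $G$ be a graph in which any two vertices have at most~$s$ common neighbours, let $X$ be a well-linked set of size at least~$2$, and let $A$ be a real matrix with pattern~$G$.
Then every balanced set~$W$ satisfies
\[
\rank A[W,V(G)\setminus W]\geq\frac{|X|}{3(s+1)}.
\]
\end{lemma}

\begin{proof}
Let $\nu=\lceil|X|/3\rceil$.
There is a linkage of $\nu$ paths from $X\cap W$ to $X\setminus W$, and each of them has an edge in~$\delta(W)$.
Hence $\delta(W)$ contains a matching of size~$\nu$.
The ends of this matching index a $\nu\times\nu$ submatrix~$T$ of $A[W,V(G)\setminus W]$ with nonzero diagonal entries.

Let $\varepsilon\in(0,1)$ and apply Theorem~\ref{thm:sinkhorn} to the matrix $(T_{uv}^2)$.
After scaling the rows and columns of~$T$, which changes neither its rank nor its zero entries, we may assume that all rows and columns of~$T$ have squared norm in $[1-\varepsilon,1+\varepsilon]$.
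Let $N=TT^{\mathsf T}$.
For $u\neq u'$, the sum $N_{uu'}=\sum_vT_{uv}T_{u'v}$ has at most~$s$ nonzero terms, so $N_{uu'}^2\leq s\sum_vT_{uv}^2T_{u'v}^2$.
It follows that
\[
\sum_{u,u'}N_{uu'}^2\leq(1+\varepsilon)^2\nu+s\sum_v\Bigl(\sum_uT_{uv}^2\Bigr)^2\leq(s+1)(1+\varepsilon)^2\nu.
\]
The trace of~$N$ is at least $(1-\varepsilon)\nu$.
The Cauchy--Schwarz inequality, applied to the nonzero eigenvalues of~$N$, gives
\[
\rank T=\rank N\geq\frac{(\operatorname{tr}N)^2}{\sum_{u,u'}N_{uu'}^2}\geq\frac{(1-\varepsilon)^2\nu}{(1+\varepsilon)^2(s+1)}.
\]
Letting $\varepsilon$ tend to zero completes the proof.
\end{proof}

\section{Combining the results}\label{sec:combining}

We now prove the statements from the introduction.
In each proof, $X$ is a well-linked set of size $\tw(G)+1$ given by Theorem~\ref{thm:welllinked}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:weights} with $h=\had(G)+1$ to obtain~$w$.
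Set $\alpha(v)=w(\delta(v))/2$ and $\beta(e)=w(e)$.
For every $J\subseteq E(G)$,
\[
\Delta_{\alpha,\beta}(J)=\frac12\sum_{v\in V(J)}w(\delta(v)\setminus J)\geq\frac12\,w\bigl(\delta(V(J))\bigr).
\]
In particular, $(\alpha,\beta)$ is a threshold pair.

Given a union sequence for~$E(G)$, let $J$ be its first member with $|V(J)\cap X|\geq|X|/3$.
If $J$ is a single edge, then $|V(J)\cap X|\leq2\leq2|X|/3$, since $|X|\geq3$.
Otherwise $J$ is the union of two earlier members, and $|V(J)\cap X|<2|X|/3$.
In both cases $V(J)$ is balanced.
Hence
\[
\kappa(G)\geq\kappa(\Delta_{\alpha,\beta})\geq\frac{\eta\,(\tw(G)+1)}{400\sqrt{\log(\had(G)+1)}}.
\]
As $\had(G)\geq2$, the result follows from Theorem~\ref{thm:lrr}.
\end{proof}

The upper bound in Corollary~\ref{cor:gap} is now immediate.
For the lower bound, apply Theorem~\ref{thm:rosenthal} to the largest hypercube of treewidth at most~$k$, which has dimension $\Theta(\log k)$.

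\begin{proof}[Proof of Theorem~\ref{thm:orthogonal}]
Write $V=V(G)$ and $E=E(G)$, and let $A$ be the given matrix, so that $A^2=\mathrm{Id}$.
Let $K=\{x\in\R^V:Ax=x\}$.
For $J\subseteq V$, let $r(J)$ be the dimension of the projection of~$K$ to~$\R^J$.
We first show that
\begin{equation}\label{eq:rank}
r(J)=\tfrac12|J|+\tfrac12\rank A[J,V\setminus J].
\end{equation}
Let $B=A[J,J]$, and let $\ell$ be the multiplicity of~$-1$ as an eigenvalue of~$B$.
The orthogonal projection onto~$K$ is $(\mathrm{Id}+A)/2$, so $r(J)=\rank(\mathrm{Id}+B)=|J|-\ell$.
Since $G$ is bipartite, the eigenvalue~$1$ of~$B$ also has multiplicity~$\ell$.
Moreover, $A^2=\mathrm{Id}$ gives $\mathrm{Id}-B^2=A[J,V\setminus J]\,A[J,V\setminus J]^{\mathsf T}$.
Thus $\rank A[J,V\setminus J]=|J|-2\ell$, which proves~\eqref{eq:rank}.

Fix a positive integer~$t$.
We define a list system with $I=V$, with $\rho(J)=t\,r(J)$, and with $\beta(v)=t/2$ for all $v\in V$.
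Every set~$\Omega_v$ is equal to $\Omega=\{-m,\dots,m\}^t$.
For $x=(x_v)_{v\in V}\in\Omega^V$ and $j\in[t]$, let $x^j\in\mathbb Z^V$ consist of the $j$-th coordinates of the vectors~$x_v$.
Let $\Sigma$ be the set of all~$x$ with $x^1,\dots,x^t\in K$.

Condition (L1) follows from~\eqref{eq:rank}.
Condition (L2) holds for a suitable~$L$, because $K$ has a basis of integer vectors.
For (L3), the members of~$\Sigma$ that agree with a given member on~$J$ lie in an affine subspace of dimension $\rho(V)-\rho(J)$.
An affine subspace of dimension~$q$ has at most $(2m+1)^q$ points with all coordinates in $\{-m,\dots,m\}$.

In a union sequence for~$V$, the first member~$J$ with $|J\cap X|\geq|X|/3$ is balanced, by the same argument as above; here we use $|X|\geq2$.
So~\eqref{eq:rank} and Lemma~\ref{lem:rank} give
\begin{equation}\label{eq:kappa}
\kappa(\Delta)\geq\frac{t\,|X|}{6(s+1)}.
\end{equation}

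It remains to reduce $\LIST_m$ to $\SUB(G)$.
Let $Q$ be a positive multiple of $\mathrm{Id}-A$ with integer entries.
Then $Q$ is positive semidefinite with kernel~$K$.
Hence $x\in\Omega^V$ belongs to~$\Sigma$ if and only if
\begin{equation}\label{eq:energy}
\sum_{j=1}^t(x^j)^{\mathsf T}Qx^j=\sum_{v\in V}Q_{vv}\langle x_v,x_v\rangle+\sum_{uv\in E}2Q_{uv}\langle x_u,x_v\rangle
\end{equation}
is zero.
Each of the $|V|+|E|$ terms on the right is an integer of absolute value $O(m^2)$, where the implicit constant depends only on $Q$ and~$t$.
A \emph{profile} assigns integers $e_v$ and $e_{uv}$ in this range to the vertices and edges, with total sum zero.
There are $O(m^{2(|V|+|E|)})$ profiles.

For each profile, we form an instance of $\SUB(G)$ whose set of values is~$\Omega$, so that $n=(2m+1)^t$.
For an edge~$uv$, the values $a$ at~$u$ and $b$ at~$v$ are compatible if $y_{u,a}=y_{v,b}=1$ and
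\[
Q_{uu}\langle a,a\rangle=e_u,\qquad Q_{vv}\langle b,b\rangle=e_v,\qquad2Q_{uv}\langle a,b\rangle=e_{uv}.
\]
Each bit of this instance is either zero or the AND of two bits of~$y$.
By~\eqref{eq:energy}, we have $\LIST_m(y)=1$ if and only if at least one of these instances has a solution.

Suppose that $\SUB(G)$ has constant-depth circuits of size $O(n^c)$; recall that $c\geq2$.
Then $\LIST_m$ has constant-depth circuits of size $O(m^{2(|V|+|E|)+tc})$.
By Theorem~\ref{thm:method} and~\eqref{eq:kappa},
\[
2(|V|+|E|)+tc\geq\frac{t\,|X|}{6(s+1)}.
\]
This holds for every~$t$, and so $c\geq|X|/(6(s+1))$.
\end{proof}

For hypercubes, we use a weighted form of the signed adjacency matrix from Huang's proof of the Sensitivity Conjecture~\cite{Huang}.

\begin{proof}[Proof of Corollary~\ref{cor:cube}]
The graph~$Q_d$ is bipartite, and any two of its vertices have at most two common neighbours.
For $i\in[d]$, define a matrix~$A_i$ indexed by $\{0,1\}^d$ as follows.
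Its $(x,x')$-entry is $(-1)^{x_1+\dots+x_{i-1}}$ if $x$ and~$x'$ differ exactly in coordinate~$i$, and it is zero otherwise.
These matrices are symmetric and satisfy $A_i^2=\mathrm{Id}$ and $A_iA_j=-A_jA_i$ for $i\neq j$.

Rational points are dense in the unit sphere, so there are nonzero rationals $a_1,\dots,a_d$ with $\sum_ia_i^2=1$.
The matrix $A=\sum_ia_iA_i$ is symmetric and rational, has pattern~$Q_d$, and satisfies $A^2=\mathrm{Id}$.
Theorem~\ref{thm:orthogonal} with $s=2$ gives the first assertion.
It follows that $\ac(Q_d)=\Theta(2^d/\sqrt d)$, and Theorem~\ref{thm:rosenthal} gives the second.
\end{proof}

\section{\texorpdfstring{Proof of Theorem~\ref{thm:separation}}{Proof of the separation theorem}}\label{sec:separation}

We construct a real function on~$V(G)$ that varies slowly in the metric and still spreads out~$X$.
It is a maximum, over a few clusters containing the given vertex, of the depth of that vertex in the cluster plus a random shift.
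Conroy and Filtser~\cite{CF} use such maxima with independent exponential shifts, following Miller, Peng, and Xu~\cite{MPX}.
Our shifts come from a Gaussian projection of the given vectors.
Concentration for maxima of Gaussian projections is also central to Rothvoss's account~\cite{Rothvoss} of the theorem of Arora, Rao, and Vazirani.

\begin{proof}[Proof of Theorem~\ref{thm:separation}]
Let $\gamma$ and~$b$ be the constants from Theorem~\ref{thm:padded}, and set
\[
R=10^{-4},\qquad\theta=1/20,\qquad T=\lceil5h^b\rceil,\qquad H=\sqrt{32\ln(200T)}.
\]
Note that $1\leq H=O(\sqrt{\log h})$.
Take $T$ independent partitions from Theorem~\ref{thm:padded} with diameter bound~$R$, and fix a representative in every part.
For $x\in V(G)$ and $i\in[T]$, let $P_i(x)$ be the part of the $i$-th partition that contains~$x$, and let $z_i(x)$ be its representative.
Define
\[
D_i(x)=\min\Bigl\{1,\ \frac{\dist(x,V(G)\setminus P_i(x))}{\gamma R}\Bigr\},
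\]
where the distance to the empty set is infinite.
Let $g$ be an independent standard Gaussian vector, and put
\[
F(x)=\max_{i\in[T]}\bigl(\langle g,v_{z_i(x)}\rangle+H\cdot D_i(x)\bigr).
\]

Call a vertex~$x$ \emph{typical} if $D_i(x)=1$ for some~$i$, and $|\langle g,v_{z_i(x)}-v_x\rangle|\leq H/4$ for all~$i$.
The first condition fails with probability at most $(1-h^{-b})^T\leq e^{-5}<0.01$.
Since
\begin{equation}\label{eq:close}
\|v_{z_i(x)}-v_x\|^2\leq\dist(z_i(x),x)\leq R\leq1,
\end{equation}
the second fails with probability at most $2Te^{-H^2/32}=0.01$.

We first show that $F$ varies slowly near a typical vertex~$x$.
Let $i$ attain the maximum in~$F(x)$.
Then
\[
\langle g,v_x\rangle+\tfrac34H\leq F(x)\leq\langle g,v_x\rangle+\tfrac14H+H\cdot D_i(x),
\]
so $D_i(x)\geq1/2$.
Every vertex~$y$ with $\dist(x,y)<\gamma R/2$ therefore lies in~$P_i(x)$.
For such a vertex we have $z_i(y)=z_i(x)$ and $D_i(y)\geq D_i(x)-\dist(x,y)/(\gamma R)$, and hence $F(y)\geq F(x)-H\dist(x,y)/(\gamma R)$.
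As $\theta/H\leq1/2$, we conclude that
\begin{equation}\label{eq:lipschitz}
\text{if $x$ is typical and $F(x)>F(y)+\theta$, then }\dist(x,y)\geq\theta\gamma R/H.
\end{equation}

Next, we show that $F$ spreads out~$X$.
Call an ordered pair $(x,y)\in X^2$ \emph{far} if $\|v_x-v_y\|\geq1/2$.
All squared distances are at most~$4$ and their average is at least~$1$, so at least $\frac3{16}|X|^2$ pairs are far.

Fix a far pair $(x,y)$ and condition on the partitions.
By~\eqref{eq:close}, the difference $F(x)-\langle g,v_x\rangle$ is a maximum of affine functions of~$g$ whose gradients have norm at most~$\sqrt R$.
By the Gaussian Poincar\'e inequality, it has variance at most~$R$.
The same holds for~$y$, and so
\[
F(x)-F(y)=\langle g,v_x-v_y\rangle+a+\xi,
\]
where $a$ is a constant and $\E\xi^2\leq4R$.
Markov's inequality gives $\Pr[|\xi|>\theta]\leq4R/\theta^2=0.16$.
The Gaussian variable $\langle g,v_x-v_y\rangle$ has standard deviation at least~$1/2$, so its density is less than~$0.8$.
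Hence it lies within~$2\theta$ of~$-a$ with probability at most $0.8\cdot4\theta=0.16$.
Thus $|F(x)-F(y)|\leq\theta$ has probability at most~$0.32$.

Removing the conditioning, we see that with probability at least $1-0.32-0.04>1/2$, both $x$ and~$y$ are typical and $|F(x)-F(y)|>\theta$.
Fix an outcome in which this holds for at least half of the far pairs.
Let $Y$ be the set of typical vertices in~$X$.
By symmetry, at least $\frac3{64}|X|^2$ pairs $(x,y)\in Y^2$ satisfy $F(x)>F(y)+\theta$.

Let $q=\lceil|X|/50\rceil$, and order~$Y$ by the value of~$F$.
At most $2(q-1)|X|<\frac3{64}|X|^2$ pairs $(x,y)$ have $x$ among the last $q-1$ vertices or $y$ among the first $q-1$ vertices.
So some pair with $F(x)>F(y)+\theta$ has neither property.
Let $U$ consist of the first~$q$ vertices of~$Y$, and let $U'$ consist of the last~$q$.
Then $F\leq F(y)$ on~$U$ and $F\geq F(x)$ on~$U'$.
By~\eqref{eq:lipschitz},
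\[
\dist(U,U')\geq\frac{\theta\gamma R}{H}\geq\frac{\eta}{\sqrt{\log h}}
\]
for a suitable absolute constant $\eta>0$.
\end{proof}

\section*{AI declaration}

This paper, including its proofs, was written by an AI model.

\end{document}
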